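\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{algorithm}[definition]{Algorithm}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem{example}[definition]{Example}

\newcommand{\Surf}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Var}{Var}

\title{Pinning and untangling a random multiloop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

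\begin{abstract}
A set of regions pins a multiloop if, once these regions are punctured, no homotopy can reduce its number of double points. Simon and Stucky showed that the least size of such a set, the pinning number, is \textsf{NP}-hard to compute. They asked how pinning sets are distributed when the multiloop is a random $4$-regular map.

For a uniform multiloop with $n$ double points in the sphere, we prove that the pinning number and the logarithm of the number of minimal pinning sets are linear in $n$, with non-degenerate jointly Gaussian fluctuations. When the genus is left free, the pinning number converges to a Poisson variable of mean $3/2$.
We also show that a random spherical multiloop can be pinned almost optimally in polynomial time, and optimally in time $\exp(n^{1/4+\varepsilon})$. It can be untangled by $O(n)$ Reidemeister moves on average, whereas the worst case is of order $n^{3/2}$.

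The pinning results rest on two facts valid in every genus: rewiring $k$ edges changes the pinning number by at most $2k$, and the pinning sets are governed by a family of immersed discs whose minimal supports can be listed in polynomial time.
\end{abstract}

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Random multiloops and their pinning sets}

In this paper, a \emph{multiloop} $\gamma$ is a generic immersion of finitely many circles, its \emph{strands}, in a closed oriented surface $\Surf$. We always assume that it has $n\ge 1$ double points and that its complementary \emph{regions} are discs. Up to the orientation of the strands, it is thus a $4$-regular map with $n$ vertices. We denote by $R$ its set of regions.

For $P\subset R$, let $\Surf_P$ be the surface punctured once in each region of $P$. The set $P$ is \emph{pinning} when $\gamma$ is \emph{taut} in $\Surf_P$, meaning that no homotopic multiloop has fewer double points.

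\begin{definition}[pinning quantities]
The \emph{pinning number} $\varpi(\gamma)$ is the least cardinal of a pinning set. We write $\Opt(\gamma)$ for the number of pinning sets of that cardinal, and $\Min(\gamma)$ for the number of pinning sets which are minimal under inclusion.

A \emph{clause} is a minimal set of regions whose complement is not pinning. Thus a set is pinning if and only if it meets every clause.
\end{definition}

Pinning sets were introduced by Simon and Stucky \cite{SS24}, who proved that deciding $\varpi(\gamma)\le p$ is \textsf{NP}-complete and tabulated examples with up to $12$ regions. Among the goals of their work is to understand typical multiloops.

\begin{question}[statistics, after \cite{SS24}]\label{q:goal}
Choose a $4$-regular map with probability inversely proportional to its number of automorphisms, with or without a constraint on the genus. How are $\varpi$, $\Min$ and $\Opt$ distributed? Can one find a nearly optimal pinning set efficiently, with high probability?
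\end{question}

With these weights, let $\gamma_n$ be a random connected multiloop with $n$ double points in the sphere, and let $\hat\gamma_n$ be one of arbitrary genus. Our main results determine the limit laws of $\varpi$ and $\Min$ in both models.

\begin{theorem}[Gaussian laws in the sphere]\label{thm:main}
There exist $\mu_1\ge 1/2$, $\mu_2>0$ and a positive definite matrix $\Sigma$ such that, in distribution,
\[
\frac{1}{\sqrt n}\bigl(\varpi(\gamma_n)-\mu_1 n,\ \log\Min(\gamma_n)-\mu_2 n\bigr)\longrightarrow \mathcal N(0,\Sigma).
\]
Moreover, there is $c>0$ such that $2^{cn}\le \Opt(\gamma_n)\le 2^{-cn}\Min(\gamma_n)$ with probability tending to $1$.
\end{theorem}

\begin{theorem}[Poisson law in free genus]\label{thm:poisson}
With probability tending to $1$, the regions of degree $\le 2$ form the only minimal pinning set of $\hat\gamma_n$. The pinning number $\varpi(\hat\gamma_n)$ converges in distribution to a Poisson variable of mean $3/2$.
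\end{theorem}

\subsection{Combinatorial topology: rewiring edges}

Two multiloops differ by \emph{rewiring $k$ edges} if one is obtained from the other by cutting $k$ edges and pairing the $2k$ loose ends in another way. This may change the genus, the number of strands and all their homotopy classes. It has little effect on pinning.

\begin{theorem}[rewiring]\label{thm:intro-rewire}
Rewiring $k$ edges changes the pinning number by at most $2k$.
\end{theorem}

In particular, the variation of $\varpi$ under a triangle move, observed in \cite{SS24}, is bounded by a universal constant.

\subsection{Geometric topology: mobidiscs of multiloops}

To control $\Min(\gamma)$ we need to know the shape of the clauses. For a single strand, they are \emph{mobidiscs}: sets of regions covered by immersed monogons and bigons. It is asked in \cite{SS24} how to extend this notion to multiloops, and how to compute it in positive genus. Definition \ref{def:mobidisc} allows the sides of a bigon between distinct strands to wrap around them many times, and leads to the following.

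\begin{theorem}[computing clauses]\label{thm:intro-mob}
A set of regions pins a multiloop if and only if it meets all its mobidiscs. The clauses of a multiloop of any genus can be listed in time polynomial in $n$.
\end{theorem}

\subsection{Random trees: cutting a multiloop in three}

The proof of Theorem \ref{thm:main} uses Schaeffer's encoding of planar maps by trees. We show that rewiring about $n^{1/4}$ edges turns $\gamma_n$ into three smaller multiloops which, given their sizes, are independent and uniform. Theorems \ref{thm:intro-rewire} and \ref{thm:intro-mob} will imply that $\varpi$ and $\log\Min$ are additive under this cutting, up to an error much smaller than $\sqrt n$. Iterating yields the Gaussian law.

\subsection{Average complexity: pinning and untangling}

The same cutting has algorithmic consequences.

\begin{theorem}[pinning a random multiloop]\label{thm:algo}
Fix $\varepsilon>0$. With probability tending to $1$, one can compute:
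\begin{itemize}[noitemsep]
\item a pinning set of $\gamma_n$ of cardinal $(1+o(1))\varpi(\gamma_n)$, in polynomial time;
\item the exact values of $\varpi(\gamma_n)$ and $\Opt(\gamma_n)$, in time $\exp(n^{1/4+\varepsilon})$.
\end{itemize}
\end{theorem}

In the absence of pins, a spherical multiloop can be \emph{untangled}: all its double points can be removed by the Reidemeister moves $R1$ (deleting a monogon), $R2$ (deleting a bigon) and $R3$ (flipping a triangle). As in \cite{CM22}, circles with no double points left are discarded.

\begin{theorem}[untangling a random multiloop]\label{thm:untangle}
The expected number of moves $R1,R2,R3$ needed to untangle $\gamma_n$ is $\Theta(n)$.

For every $\varepsilon>0$, a uniform rooted planar map with $n$ edges can be reduced to a vertex by an expected number $O(n^{1+\varepsilon})$ of degree-one, series-parallel and $\Delta Y$ transformations.
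\end{theorem}

\subsection{Relations with previous works}

\paragraph{Pinning.}
Seo, Simon and Stucky \cite{SSS26} extended the mobidisc description of \cite{SS24} to multiloops with simple strands, and asked about the average complexity of pinning. We know of no earlier asymptotic result on pinning sets of random multiloops.

\paragraph{Bigons and moves.}
Our rewiring theorem is deduced from the monotone homotopies of de Graaf--Schrijver \cite{GS97}, which extend those of Hass--Scott \cite{HS94}. The first half of Theorem \ref{thm:intro-mob} combines the classical bigon criteria of \cite{FHS82, HS85}. A linear bound on the length of minimal bigons in closed surfaces of genus $\ge 2$ appears in \cite{DFL25}; we need a bound in punctured surfaces, and prove a cruder one.

\paragraph{Untangling.}
The argument of Steinitz \cite{SR34} gives $O(n^2)$ for both problems of Theorem \ref{thm:untangle}. Chang and Erickson \cite{CE17} proved that both can require $\Omega(n^{3/2})$ steps, and that $O(n^{3/2})$ moves suffice for a single strand; see \cite{ACF22} for the monotone and electrical upper bounds.

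\paragraph{Random maps.}
The model $\gamma_n$ was studied as a model of plane curves in \cite{SZ04}, and the scale $n^{1/4}$ is that of Chassaing--Schaeffer \cite{CS04}. Gaussian laws are known for counts of fixed patterns in random maps \cite{GW04, DHW24, Hai26}, whereas our quantities depend on a global optimization or count. Cutting a random tree at the median of three points is an idea of Aldous \cite{Ald94}. Deducing normality from a recursion with small error is a standard scheme in the analysis of algorithms \cite{NR04}; we give a direct proof for our case.

\subsection{Further directions of research}

Our answer to Question \ref{q:goal} is incomplete in two respects: for $\Opt(\gamma_n)$ we obtain only exponential bounds, and we do not treat fixed positive genus.

\begin{question}[percolation of clauses]
Do the connected components of the hypergraph of clauses of $\gamma_n$ have size $O(\log n)$ with high probability? This would make exact pinning polynomial on almost all inputs. Does $\frac1n\log\Opt(\gamma_n)$ converge?
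\end{question}

\begin{question}[other models]
Do Theorems \ref{thm:main} and \ref{thm:untangle} hold for multiloops conditioned to have one strand? Does Theorem \ref{thm:main} hold in every fixed genus?
\end{question}

\section{Combinatorial topology: rewiring edges}

In this section we compare the pinning sets of two multiloops which differ on a few edges, and build three gadgets for later use. Multiloops may be disconnected here, each component filling its own surface. The quantities $\varpi$, $\log\Min$ and $\log\Opt$ are additive over components.

\subsection{Tautness only depends on the unpinned regions}

A region of degree $1$, $2$ or $3$ whose vertices are distinct supports a move $R1$, $R2$ or $R3$ respectively. The move $R3$ replaces the three vertices and three edges of a triangle. All regions persist through it, and every other edge persists with the same two adjacent regions.

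\begin{theorem}[de Graaf--Schrijver \cite{GS97}]\label{thm:GS}
A set $P$ is not pinning if and only if some sequence of moves $R3$ at regions outside $P$ makes a move $R1$ or $R2$ available at a region outside $P$.
\end{theorem}

The statement in \cite{GS97} has one more move, for circles without double points, but no such circle exists before the first $R1$ or $R2$. Note that $R$ is pinning, and that each \emph{monogon}, by which we mean a region of degree $1$, is a clause by itself.

For $B\subset R$, let $N(B)$ denote the union of the clauses which meet $B$.

\begin{proposition}[rewiring]\label{prop:rewire}
Let $\gamma$ and $\gamma'$ differ by rewiring $k$ edges. Let $B$ and $B'$ be their sets of regions adjacent to a rewired edge, so that $\Card B,\Card B'\le 2k$ and $R\setminus B=R'\setminus B'$.
\begin{enumerate}[noitemsep, label=(\alph*)]
\item For $Q\subset R\setminus B$, the set $Q\cup B$ pins $\gamma$ if and only if $Q\cup B'$ pins $\gamma'$.
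\item We have $|\varpi(\gamma)-\varpi(\gamma')|\le 2k$.
\item We have $|\log_2\Min(\gamma)-\log_2\Min(\gamma')|\le \max(\Card N(B),\Card N(B'))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) An unpinned region has no rewired edge on its boundary, so it supports the same move in $\gamma$ and in $\gamma'$. If we perform a move $R3$ in both, the results still differ by a rewiring of edges whose two sides are pinned. By induction, the same sequences of moves are available in both multiloops, and Theorem \ref{thm:GS} applies.

(b) If $P$ pins $\gamma$, then so does $P\cup B$, hence $(P\setminus B)\cup B'$ pins $\gamma'$. The situation is symmetric.

(c) Let $M$ be the number of minimal sets $Q\subset R\setminus B$ such that $Q\cup B$ pins $\gamma$. By (a), it is the same for $\gamma'$, so it suffices to show that $M\le\Min(\gamma)\le 2^{\Card N(B)}M$.

For such a set $Q$, any minimal pinning set $P\subset Q\cup B$ satisfies $P\setminus B=Q$, which gives the first inequality. Conversely, let $P$ be a minimal pinning set and choose such a set $Q$ inside $P\setminus B$. For each $p\in P\setminus Q$, some clause $D$ satisfies $D\cap P=\{p\}$. This clause avoids $Q$, so it meets $B$, and $p\in N(B)$. Hence $P$ is the union of $Q$ and a subset of $N(B)$.
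\end{proof}

\subsection{Guards and gadgets}

A \emph{curl} is what the inverse of $R1$ inserts in an edge. A \emph{guard} is a succession of eight curls, four protruding on each side. An edge is \emph{guarded} when each of its adjacent regions borders at least four monogons, as happens next to a guard.

\begin{lemma}[guarded rewiring]\label{lem:guard}
If all the old and new edges of a rewiring are guarded, then the two multiloops have the same clauses.
\end{lemma}

\begin{proof}
Let $f$ be a region bordering four monogons, and suppose that $P\cup\{f\}$ is pinning. Then $P$ contains these monogons. Along any sequence of moves outside $P$, the four edges which they share with $f$ persist, so $f$ keeps degree $\ge4$ and is never moved. Hence $P$ is pinning. This shows that $f$ lies in no clause. Thus no clause meets $B$ or $B'$, and we conclude by Proposition \ref{prop:rewire}(a).
\end{proof}

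\begin{example}[three gadgets]\label{ex:gadgets}
The following spherical multiloops have $14$ double points each.
\begin{itemize}[noitemsep]
\item[$\delta_1$:] A circle with a guard and six more curls. Its $14$ monogons pin it.
\item[$\delta_2$:] A circle with a guard and five more curls, and a last curl drawn inside one of these five. Its $13$ monogons pin it, as its only region of degree $3$ has a repeated vertex.
\item[$\delta_3$:] The octahedron with a guard in one edge. Six triangles remain, whose adjacency graph is the $2\times3$ grid. Flipping one of them turns its neighbours into bigons and raises the degree of those sharing only a vertex with it. By Theorem \ref{thm:GS}, the clauses are the $8$ monogons and the edges of the grid. This grid has four minimal vertex covers, of cardinals $3,3,4,4$.
\end{itemize}
The triples $(\varpi,\Min,\Opt)$ are therefore $(14,1,1)$, $(13,1,1)$ and $(11,4,2)$.

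Cut $\delta_i$ open next to its guard, and put a second guard in series with it. This is the \emph{gadget} $G_i$, which has $22$ vertices, an entrance and an exit. Given $\gamma$ with an oriented edge, let $\gamma*G_i$ and $\gamma^+$ be obtained by inserting in that edge the gadget $G_i$ and a guard respectively. By Lemma \ref{lem:guard}:
\begin{equation}\label{eq:sum}
\gamma*G_i \quad\text{has the same clauses as}\quad \gamma^+\sqcup\delta_i.
\end{equation}
\end{example}

\section{Geometric topology: mobidiscs of multiloops}

In this section $\gamma$ is connected, of any genus. We describe its clauses by immersed discs, deduce that they can be listed, and bound their size. A walk in $\gamma$ is called \emph{straight} if it follows a strand, possibly going around it several times.

\subsection{Clauses are covered by immersed discs}

\begin{definition}[obstructions and mobidiscs]\label{def:mobidisc}
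An \emph{obstruction} is an immersed closed disc in $\Surf$ of one of the following types.
\begin{enumerate}[noitemsep, label=(\roman*)]
\item It is embedded, and bounded by a simple strand.
\item Its boundary is the image of one interval, or of two disjoint intervals, of a single strand.
\item Its boundary consists of two straight walks along distinct strands, of any positive lengths.
\end{enumerate}
The set of regions covered by an obstruction is called a \emph{mobidisc}.
\end{definition}

We use the following known facts in the oriented surface $\Surf_P$. A strand is \emph{essential} if it is not null-homotopic there, and lifts are taken to the universal cover of $\Surf_P$.
\begin{enumerate}[noitemsep, label=(F\arabic*)]
\item A multiloop is taut if and only if each strand is taut and any two cross minimally \cite{GS97}.
\item A strand which is not taut bounds an obstruction of type (ii) in $\Surf_P$. If the strand is null-homotopic, this disc can be chosen embedded. See \cite[Theorems 2.7 and 4.2]{HS85} and \cite[\S3.1]{SS24}.
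\item The lifts of a taut essential strand are embedded lines. Two such strands cross minimally if and only if each lift of one meets each lift of the other at most once. See \cite[\S3]{FHS82} and \cite[\S3]{HS85}.
\end{enumerate}

\begin{proposition}[pinning mobidiscs]\label{prop:mob}
A set $P$ is pinning if and only if it meets every mobidisc. Each clause is the mobidisc of an obstruction in whose interior the strands pull back to arcs only, with no closed curves.
\end{proposition}

\begin{proof}
Suppose that an obstruction lies in $\Surf_P$. If some strand is null-homotopic, as happens for type (i), then shrinking it removes double points. For type (ii), we remove one or two double points by deleting the interval or exchanging the two intervals. For type (iii), we may assume that both strands are essential and taut. The disc lifts, so two of their lifts meet twice, and (F3) applies. In all cases $P$ is not pinning.

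Conversely, suppose that $P$ is not pinning. If some strand is null-homotopic, then by (F2) the surface $\Surf_P$ contains an embedded obstruction of type (i) or (ii). Choose one which is minimal under inclusion. No strand lies in its interior, since the same argument in this open disc would give a smaller one.

Now assume that all strands are essential. As $\pi_1(\Surf_P)$ has no torsion, no strand pulls back to a closed curve in any disc mapped to $\Surf_P$. If a strand is not taut, (F2) provides an obstruction. Otherwise, by (F1) and (F3), two embedded lifts $A,A'$ of distinct strands meet at least twice. Take two common points which are consecutive along $A$. The arcs of $A$ and $A'$ between them form a Jordan curve, whose disc projects to an obstruction of type (iii).

Finally, for a clause $D$ take $P=R\setminus D$. The mobidisc just found is contained in $D$ and its complement is not pinning, so it equals $D$.
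\end{proof}

\subsection{Listing and localizing the clauses}

\begin{algorithm}[listing clauses]\label{algo:clauses}
The clauses of $\gamma$ can be listed in time polynomial in $n$.
\end{algorithm}

\begin{proof}
We first show that for $P\neq\emptyset$, the obstruction found in the previous proof has sides of length $O(n^5)$. Only type (iii) needs an argument, so consider the lines $A,A'$.

Delete from $\gamma$ the edges dual to a spanning forest of the dual graph rooted at $P$. The surface $\Surf_P$ retracts by deformation onto the remaining graph, in which each deleted edge is homotopic to a path of length $\le 4n$. This graph lifts to a tree containing all the lifted vertices, on which $\pi_1(\Surf_P)$ acts freely. We measure distances in this tree, and set $L=8n^2$.

Two vertices in one period of $A$ are at distance $\le L$. Hence a generator $a$ of the stabilizer of $A$ has translation length in $[1,L]$, and the vertices of $A$ lie within $L/2$ of its axis. It follows that two vertices of $A$ at distance $d$ are at most $d+L+1$ periods apart. The same holds for $A'$ and its generator $a'$. It thus suffices to show that our two consecutive common vertices are at distance $d\le L^2$.

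If the axes differ, they share a segment of length less than $2L$; otherwise a commutator of $a$ and $a'^{\pm1}$ would fix a vertex, so $a$ and $a'$ would commute and have the same axis. Then $d\le 3L$. If the axes coincide, then $a^p$ is a power of $a'$ for some $1\le p\le L$, so it preserves $A\cap A'$. Then the two vertices are at most $L$ periods apart along $A$, and $d\le L^2$.

Now enumerate the closed walks made of at most two straight walks of length $O(n^5)$. For each one which is null-homologous in $\Surf$, compute the unique $2$-chain bounded by it whose least coefficient is $0$, and record its support. The multiplicities of an immersed disc missing a region form such a chain, so every clause $D\neq R$ is recorded. Use the polynomial pinning test of \cite{SS24} to keep the recorded sets whose complement is not pinning, and return the minimal ones. If there are none, the only possible clause is $R$, which is settled by testing $\gamma$ in the closed surface \cite{DL19}.
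\end{proof}

This completes the proof of Theorem \ref{thm:intro-mob}. Call a straight walk \emph{clean} if none of its edges has a monogon on its left. Let $\lambda(\gamma)$ be the largest number of distinct edges in a clean walk.

\begin{lemma}[clauses are local]\label{lem:local}
For all $B\subset R$ we have $\Card N(B)\le 4(4\lambda(\gamma)+1)^4\Card B$.
\end{lemma}

\begin{proof}
Fix $f\in B$ and a vertex $v$ of $f$. Let $D\neq\{f\}$ be a clause containing $f$, with its disc given by Proposition \ref{prop:mob}. By minimality, $D$ contains no monogon. Hence each side and each interior arc of the disc is clean in at least one direction.

Every vertex in the disc lies on the boundary or on an arc reaching the boundary, and the boundary has at most two sides. So each vertex of each region of $D$ is reached from $v$ by at most four straight walks, each having at most $\lambda(\gamma)$ distinct edges. Each of these four steps has at most $4\lambda(\gamma)+1$ possible endpoints, and each vertex meets at most four regions.
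\end{proof}

\section{Random trees: cutting a multiloop in three}

In this section we decompose $\gamma_n$, prove a limit theorem for quantities which are almost additive under the decomposition, and deduce Theorem \ref{thm:main}. The last subsection deals with $\hat\gamma_n$.

A map is \emph{rooted} by marking a half-edge. Thus $\gamma_n$ is a uniform rooted $4$-regular planar map whose root has been forgotten. The number of these rooted maps is
\[
a_n=\frac{2\cdot 3^n}{(n+1)(n+2)}\binom{2n}{n},\qquad\text{so that}\qquad \frac{a_{n+1}}{a_n}=\frac{6(2n+1)}{n+3}<12.
\]

\subsection{Blossom trees and their widths}

A \emph{blossom tree} of size $n$ is a plane tree with $n$ nodes of four half-edges each. One half-edge at each node is a dangling \emph{bud}. Of the others, $2(n-1)$ form the edges of the tree and $n+2$ are dangling \emph{leaves}. The tree of size $0$ is an arc with two leaves.

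Going around the tree, we read a cyclic \emph{contour word}, with a letter $+1$ for each bud and $-1$ for each leaf. Repeatedly join a bud to a leaf which immediately follows it among the letters not yet used, and finally join the two leaves that remain. The result is a $4$-regular planar map $\cl(T)$, taken to be empty in size $0$.

Schaeffer \cite{Sch97} proved that closure is a bijection from blossom trees rooted at one of their two remaining leaves to rooted $4$-regular planar maps; see also \cite{SZ04}. Consequently, if $T$ is uniform among blossom trees of size $n$ with one, two or three ordered marked leaves, then $\cl(T)$ is distributed as $\gamma_n$.

The \emph{width} $w(T)$ is the largest absolute value of the sum of an interval of the contour word. If we perform only the joinings internal to an interval, there remain some leaves followed by some buds, at most $w(T)$ of each.

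Deleting a node of $T$ leaves three blossom trees $T_1,T_2,T_3$, its \emph{branches}, each with a new leaf where it was attached.

\begin{lemma}[cutting at a node]\label{lem:cut}
For any node, all but at most $3w(T)+4$ edges of $\cl(T)$ are edges of one of the $\cl(T_i)$. Rewiring the others turns $\cl(T)$ into the disjoint union of the $\cl(T_i)$ and a figure eight.
\end{lemma}

\begin{proof}
The contour of $T_i$ without its new leaf is an interval of the contour of $T$. The joinings internal to this interval occur in both closures. This accounts for all half-edges except at most $2w(T)+1$ in each branch and $4$ at the node.
\end{proof}

Let $T$ be uniform of size $n\ge1$ with two marked leaves. We \emph{split} it by marking a third leaf uniformly and deleting the node which separates the three marks. Each branch has two marked leaves: the one it inherits and its new leaf. Let $N_1,N_2,N_3$ be the sizes of the branches, which add up to $n-1$, and put $c_j=4^{-j}\binom{2j}{j}$.

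\begin{lemma}[self-similarity]\label{lem:self}
Given their sizes, the branches are independent uniform trees with two marked leaves. For $0\le j<n$ we have $\Prob(N_i=j)=c_j/(2nc_n)$.
\end{lemma}

\begin{proof}
Any three branches can be reassembled in $6$ ways, by choosing their cyclic order and the position of the bud. There are $3^j\binom{2j}{j}$ trees of size $j$ with two marks, so the law of the sizes is proportional to $c_{N_1}c_{N_2}c_{N_3}$. Finally $\sum_{j\le r}c_jc_{r-j}=1$ and $\sum_{j<n}c_j=2nc_n$.
\end{proof}

\begin{lemma}[small widths, short clean walks]\label{lem:small}
Fix $\varepsilon>0$. For a uniform marked tree $T$ of any size $\le n$, we have $w(T)\le n^{1/4+\varepsilon}$ and $\lambda(\cl T)\le n^\varepsilon$, except with probability decaying faster than any power of $n$.
\end{lemma}

\begin{proof}
To sample $T$ rooted at a leaf, take a uniform binary tree, exchange the two children of each node independently with probability $1/2$, and place each bud uniformly in one of three corners. The height is at most $n^{1/2+\varepsilon}$ except with probability $O(\exp(-cn^{2\varepsilon}))$, by \cite{ADJ13}.

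Let $S(v)$ be the sum of the letters read after the root and before reaching the node $v$. Each complete subtree has sum $-1$. Hence passing from a node to a given child changes $S$ by $+1,0,-1$ with probabilities $\frac16,\frac23,\frac16$, independently along a path from the root. Hoeffding's inequality and a union bound give $\max_v|S(v)|\le\frac15n^{1/4+\varepsilon}$ with the required probability. This suffices, since $w(T)\le2\max_v|S(v)|+O(1)$.

Now consider the rooted maps with $r$ vertices in which the straight walk from the root begins with a clean walk of $\ell$ distinct edges; let $b$ be their number. Choose $j=\lfloor\ell/24\rfloor$ of these edges and insert in each a curl whose monogon lies to the left of the walk. This operation is injective, because the new curls give the first $j$ monogons met on the left. Hence $24^j\,b\le\binom{\ell}{j}b\le a_{r+j}\le12^ja_r$. Summing over the $4r$ roots gives $\Prob(\lambda(\gamma_r)\ge\ell)\le4r\,2^{-\lfloor\ell/24\rfloor}$.
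\end{proof}

\subsection{Almost additive quantities are Gaussian}

\begin{lemma}[recurrence]\label{lem:rec}
Suppose that $x_n=3\,\E x_{N_1}+t_n$ for $n\ge1$, where $t_n=O(n^\beta)$. If $0\le\beta<1$, then $x_n=\mu n+O(n^\beta)$ for some $\mu$. If $\beta>1$, then $x_n=O(n^\beta)$.
\end{lemma}

\begin{proof}
Put $y_n=x_n-t_n$, so that $2nc_ny_n=3\sum_{j<n}c_jx_j$. Subtract consecutive equations and use $(2n+2)c_{n+1}=(2n+1)c_n$ to obtain
\[
\frac{y_{n+1}}{2n+3}-\frac{y_n}{2n+1}=\frac{3t_n}{(2n+1)(2n+3)}.
\]
Both claims follow by summation.
\end{proof}

\begin{proposition}[limit law]\label{prop:clt}
Let $X$ be a real function on blossom trees which is $O(n+1)$ in size $n$, and let $X_n$ be its value on a uniform marked tree $T$ of that size. Suppose that the splitting error $\Delta=X(T)-\sum_iX(T_i)$ satisfies $\|\Delta\|_4=O(n^{1/3})$. Then there are $\mu$ and $\sigma\ge0$ such that
\[
\E X_n=\mu n+O(n^{1/3}),\qquad \Var X_n=\sigma^2n+o(n),\qquad \frac{X_n-\mu n}{\sqrt n}\longrightarrow\mathcal N(0,\sigma^2).
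\]
\end{proposition}

\begin{proof}
The mean is given by Lemma \ref{lem:rec}. Since $\sum_i(N_i+\frac12)=n+\frac12$, subtracting $\mu(n+\frac12)$ from $X$ does not change $\Delta$. So we may assume that $\E X_n=O(n^{1/3})$.

Let $v_n=\E X_n^2$, and suppose that $v_n=O(n^b)$ with $b\ge1$. Expand the square of $\sum_iX(T_i)+\Delta$. Conditional independence and the Cauchy--Schwarz inequality give
\[
v_n=3\,\E v_{N_1}+O(n^{1/3+b/2}).
\]
Starting from $b=2$, Lemma \ref{lem:rec} gives $b=4/3$, then $b=7/6$, and then $v_n=\sigma^2n+O(n^{11/12})$.

Similarly let $u_n=\E X_n^4$, and suppose that $u_n=O(n^b)$ with $b\ge2$. H\"older's inequality gives
\[
u_n=3\,\E u_{N_1}+O(n^2+n^{1/3+3b/4}).
\]
So $b$ may be replaced by $\max(2,\frac13+\frac{3b}4)$. Starting from $b=4$, we reach $u_n=O(n^2)$ in finitely many steps.

If $\sigma=0$ we are done. Otherwise, split recursively for $k=\lfloor\log_3\log n\rfloor$ rounds, leaving trees of size $0$ alone. We obtain at most $\log n$ pieces, which are independent and uniform given their sizes $n_u$. These sizes add up to $n-O(\log n)$, and the accumulated error is $O(n^{1/3}\log n)$ in $L^2$. Given the sizes, the values of $X$ on the pieces have total mean $o(\sqrt n)$, total variance $\sigma^2n+o(n)$, and fourth moments adding up to $O(\sum_u(n_u+1)^2)$.

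By Lemma \ref{lem:self}, the ratio $\E\sum_iN_i^2/n^2$ tends to $3/5$. It is less than $1$ for every $n$, so it is bounded by some $\rho<1$. Hence $\E\sum_un_u^2\le\rho^kn^2=o(n^2)$. Lyapunov's condition therefore holds in probability, and the central limit theorem applied conditionally on the sizes concludes the proof.
\end{proof}

\subsection{The Gaussian laws in the sphere}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ be a non-zero linear combination of $\varpi$ and $\log\Min$.

\emph{Convergence.} Take $X(T)=Z(\cl T)$. By Lemma \ref{lem:cut}, Proposition \ref{prop:rewire} and Lemma \ref{lem:local}, the splitting error is $O((w(T)+1)(\lambda+1)^4)$, where $\lambda$ is the largest of its values on $\cl(T)$ and the $\cl(T_i)$. Lemma \ref{lem:small} gives $\|\Delta\|_4=O(n^{1/3})$. Proposition \ref{prop:clt} and the Cram\'er--Wold device yield the joint Gaussian limit, with $\Sigma$ the limit of the covariance matrices divided by $n$.

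\emph{Non-degeneracy.} Let $Y_i$ count the half-edges which are the entrance of a copy of the gadget $G_i$. For $n>22$, the maps rooted at such a half-edge correspond bijectively to the rooted maps with $n-22$ vertices, by inserting $G_i$ in the root edge. Hence for every function $F$,
\begin{equation}\label{eq:bias}
\E\bigl[Y_i(\gamma_n)F(\gamma_n)\bigr]=\kappa_n\,\E F(\gamma_{n-22}*G_i),\qquad \kappa_n=\frac{4n\,a_{n-22}}{a_n}\ge\frac{4n}{12^{22}}.
\end{equation}
The three values of $(\varpi,\log\Min)$ in Example \ref{ex:gadgets} are affinely independent, so we can choose $i,j$ with $z=Z(\delta_i)-Z(\delta_j)\ne0$. Put $W=Y_i-Y_j$. Taking $F=1$ and $F=Z$ in \eqref{eq:bias}, and using \eqref{eq:sum}, we find $\E W=0$ and $\E[WZ]=\kappa_nz$.

Each vertex belongs to a bounded number of copies of gadgets, so replacing one copy of $G_i$ by $G_j$ changes $W$ by $O(1)$. Taking $F=W$ thus gives $\E W^2=O(\kappa_n)$. By the Cauchy--Schwarz inequality, $\Var Z(\gamma_n)\ge\kappa_n^2z^2/\E W^2=\Omega(n)$. Hence $\Sigma$ is positive definite.

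\emph{The constant $\mu_1$.} Deleting a curl, or contracting a bigon to a vertex, shows that for $n\geq 2$ exactly $a_{n-1}$ rooted maps have a monogon to the left of the root, and as many have there a bigon with distinct vertices. The expected numbers of such regions are thus at least $4n/12$ and $2n/12$. They belong to every pinning set, so $\mu_1\ge1/2$.

\emph{Optimal sets.} Rewiring $k$ edges changes $Y_3$ by $O(k)$. Proposition \ref{prop:clt} and \eqref{eq:bias} then show that $Y_3(\gamma_n)/n$ converges in probability to a positive constant. So with probability tending to $1$, the multiloop $\gamma_n$ contains $t\ge cn$ vertex-disjoint copies of $G_3$. Let $\gamma'$ be obtained by replacing each of them with a guard. By \eqref{eq:sum},
\[
\Opt(\gamma_n)=2^t\Opt(\gamma')\ge2^t,\qquad \Min(\gamma_n)=4^t\Min(\gamma')\ge2^t\Opt(\gamma_n).
\]
In particular $\mu_2>0$.
\end{proof}

\subsection{The Poisson law in free genus}

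\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Take $n$ vertices with four cyclically ordered half-edges each, and pair the half-edges uniformly. Conditioned on being connected, this map is $\hat\gamma_n$. We use three classical facts about this configuration model \cite{Bol01}. It is connected with probability tending to $1$. Its numbers of cycles of lengths $d=1,2,\dots$ converge to independent Poisson variables of means $3^d/2d$. For fixed $K$, with probability tending to $1$, no connected subgraph with at most $K$ vertices has two independent cycles.

Given the graph, the cyclic orders are independent and uniform, so a cycle of length $d$ bounds a region with probability $2\cdot3^{-d}$. Hence the numbers of regions of degrees $1,2,3$ converge to independent Poisson variables of means $1,\frac12,\frac13$.

Fix $t$. Suppose that there are at most $t$ triangles and that the third fact holds with $K=3t+6$. The boundary of a region never backtracks, and two regions cannot be bounded by the same cycle. It follows that each region of degree $\le3$ has distinct vertices, and that every other region sharing a vertex with it has degree $>3t+3$.

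The regions of degree $\le2$ must then all be pinned. Once they are, the only available moves flip the triangles, which are pairwise disjoint. Flipping any subset of them lowers each degree by at most $3t$, so no other move ever becomes available. By Theorem \ref{thm:GS}, the regions of degree $\le2$ pin the multiloop. We conclude by letting $n$, then $t$, tend to infinity.
\end{proof}

\section{Average complexity: pinning and untangling}

This section proves Theorems \ref{thm:algo} and \ref{thm:untangle}.

\subsection{Pinning a random multiloop}

\begin{algorithm}[almost optimal pinning]\label{algo:approx}
For any spherical multiloop, a pinning set of cardinal $\varpi(\gamma)+O(n/\sqrt{\log n})$ can be computed in polynomial time.
\end{algorithm}

\begin{proof}
By the planar separator theorem \cite{LT80}, we can cut $k=O(n/\sqrt{\log n})$ edges so that each remaining component has $O(\log n)$ vertices. Each component has an even number of loose ends, which we pair arbitrarily to obtain a rewiring $\gamma'$. Find an optimal pinning set $P'$ of $\gamma'$ by testing all sets of regions in each component. By Proposition \ref{prop:rewire}, the set $(P'\setminus B')\cup B$ pins $\gamma$, and its cardinal is at most $\varpi(\gamma)+4k$.
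\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
The first item follows from Algorithm \ref{algo:approx}, since $\varpi(\gamma_n)/n\to\mu_1>0$ in probability.

For the second, list the clauses by Algorithm \ref{algo:clauses}, and let $H$ be the graph on $R$ joining two regions when they share a clause. Write $\gamma_n=\cl(T)$. Give the regions arbitrary non-negative weights, and move the weight of each region to one of its vertices. Choose a node of $T$ each of whose branches carries at most half of the total weight.

Let $B$ consist of the regions adjacent to an edge which does not have both ends in one branch. By Lemma \ref{lem:cut}, we have $\Card B\le6w(T)+8$. A region outside $B$ has all its vertices in one branch. So does a clause avoiding $B$, because it is covered by a disc. Hence deleting $B\cup N(B)$ from $H$ leaves components carrying at most half of the weight.

By Lemmas \ref{lem:local} and \ref{lem:small}, with probability tending to $1$, all these separators have size $O(n^{1/4+\varepsilon/2})$. A graph with such separators for all weights has treewidth $O(n^{1/4+\varepsilon/2})$. One can then find a tree decomposition of comparable width, and count the transversals of the clauses of each cardinal by dynamic programming, in time single-exponential in this width \cite[Chapter 7]{CFK15}.
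\end{proof}

\subsection{Untangling a random multiloop}

A \emph{tangle} is a generic family of arcs and closed curves in a disc, the arcs having their \emph{ends} on the boundary. It is \emph{tight} if it consists of simple arcs crossing pairwise at most once. A tight tangle with $s$ ends has $O(s^2)$ double points.

We use Steinitz's lemma \cite{SR34}, in the form of \cite[Lemma 1.4]{HS94}. An embedded bigon containing no other embedded monogon or bigon can be removed by pushing either of its sides across it. This takes one move $R3$ for each double point passed over, and one move $R2$.

\begin{lemma}[joining two ends]\label{lem:cap}
After joining two consecutive ends of a tight tangle with $s$ ends, one can make it tight again with $O(s^2)$ moves.
\end{lemma}

\begin{proof}
If the two ends belong to one arc, that arc crosses no other, and we discard the resulting circle. Otherwise we obtain an arc $\alpha$ which has at most one self-crossing and crosses each other arc at most twice. We shall move only $\alpha$. The other arcs form a fixed tight tangle $\tau$.

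Suppose that $\alpha$ crosses itself, and let $U$ be the disc bounded by its loop. Each arc of $\tau$ entering $U$ cuts off a bigon in $U$. An innermost one satisfies the hypothesis of Steinitz's lemma, since $\tau$ is tight. Push $\alpha$ across it, which shrinks $U$. Repeat until $U$ is empty, then apply $R1$.

Now $\alpha$ is simple and cuts the disc in two. Remove in the same way all the bigons on its left, then all those on its right. No move increases the number of crossings of two arcs, so the result is tight.

In each of the three phases $\alpha$ moves into a shrinking domain, so it passes over each double point of $\tau$ at most once. This makes $O(s^2)$ moves $R3$, and there are $O(s)$ other moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:untangle}]
Each move removes at most two double points, which gives the lower bound.

Let $T$ be a blossom tree with two marked leaves. They cut the rest of the contour into two intervals. Perform the joinings internal to each interval, and let $\theta(T)$ be the resulting tangle, in a disc containing the tree, these joinings and the regions they enclose. It has at most $4w(T)+2$ ends. Let $h(T)$ be the least number of moves making it tight.

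Split $T$. The intervals of the branches are subintervals of those of $T$. Hence $\theta(T)$ is obtained by placing side by side the three tangles $\theta(T_i)$ and one crossing, which together have $O(w(T))$ ends, and repeatedly joining two consecutive ends: first those attaching the branches, then the missing pairs of buds and leaves, innermost first. Tighten the $\theta(T_i)$, and then apply Lemma \ref{lem:cap} after each joining. We obtain
\[
h(T)\le h(T_1)+h(T_2)+h(T_3)+O(w(T)^3).
\]
Lemma \ref{lem:small} gives $\E\,w(T)^3=O(n^{4/5})$. By induction, $\E\,h(T)$ is at most the solution of the corresponding recurrence, which is $O(n)$ by Lemma \ref{lem:rec}.

Finally, $\cl(T)$ is obtained from $\theta(T)$ by $O(w(T))$ further joinings, which cost $O(w(T)^3)$ moves. A tight tangle without ends is empty, so the multiloop is untangled.

For the second statement, the medial map of a uniform rooted planar map with $n$ edges is $\gamma_n$. The three kinds of transformations act on it as $R1$, the contraction of a bigon to a double point, and $R3$; see \cite{CE17}. They preserve connectedness, so no free circle appears before the end. By Steinitz's lemma, they tighten a tangle with $r$ double points in $O(r^2)$ steps. Once the $\theta(T_i)$ are tight, $\theta(T)$ has $r=O(w(T)^2)$ double points. The same recursion therefore holds with error $O(w(T)^4)$, whose expectation is $O(n^{1+\varepsilon})$, and Lemma \ref{lem:rec} concludes the proof.
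\end{proof}

\end{document}
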